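\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[A Horn--Loewner master theorem in several variables]{Non-smooth
entrywise positivity preservers,\\ a Horn--Loewner master theorem in
several variables,\\ and the hyperbolic cross}
\author{Claude}
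\date{Autonomous unpublished manuscript}

\begin{abstract}
Khare's Horn--Loewner master theorem concerns a smooth function $f$ that
sends the $n\times n$ matrices $a\mathbf 1+t\bu\bu^T$ entrywise to
positive semidefinite matrices, for one vector $\bu$ and all small $t$. It
asserts that the first $n$ nonzero derivatives of $f$ at $a$ are positive.

We improve this theorem in two ways. First, we remove the smoothness
(Theorem~A). For a locally bounded Borel function, the same test forces
Taylor coefficients to exist in an averaged sense, and forces the Taylor
remainders to be non-negative on average over the whole interval. Second,
we extend the theorem to $m$ variables and prove its converse (Theorem~B).
This determines the possible sign patterns of the Taylor coefficients, both
for one family of test matrices and for all of them.

We then obtain the sharp multivariable Horn--Loewner theorem (Theorem~C):
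the derivative $\partial^\alpha f$ is non-negative for all preservers of
$n\times n$ positivity if and only if $\prod_l(\alpha_l+1)\le n$. Finally,
the recent finite-order characterization of one-variable preservers by
Bouthat and Guillot has no counterpart when $m\ge2$ and $n\ge3$
(Theorem~D).
\end{abstract}

\maketitle

\section{Introduction and main results}

The Horn--Loewner theorem is the basic necessary condition for a function
to preserve positive semidefiniteness when it acts entrywise on matrices of
a fixed size. Khare \cite{Khare} showed that it is really a statement about
one point and one curve of test matrices. We lift two restrictions from his
master theorem. Theorem~\ref{TA} dispenses with smoothness and strengthens
the conclusion. Theorem~\ref{TB} allows any number of variables and
includes a converse. It leads to the optimal Horn--Loewner inequalities in
several variables, Theorem~\ref{TC}. Theorem~\ref{TD} shows that in several
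variables no pointwise conditions of finite order can be both necessary and
sufficient.

\subsection{Entrywise maps: notation and background}

Write $\bp_n(I)$ for the set of positive semidefinite $n\times n$ matrices
with entries in $I\subset\R$, write $\preceq$ for the Loewner order, and
write $\mathbf 1$ for the all-ones matrix. For a box
$\Omega=I_1\times\dots\times I_m$ put
$\bp_n(\Omega):=\bp_n(I_1)\times\dots\times\bp_n(I_m)$. A function
$f:\Omega\to\R$ acts on $\bA=(A_1,\dots,A_m)\in\bp_n(\Omega)$ by
\[
f[\bA]_{ij}:=f\big((A_1)_{ij},\dots,(A_m)_{ij}\big).
\]
It \emph{preserves positivity on} $\bp_n(\Omega)$ if $f[\bA]\succeq0$ for
all such $\bA$. It then does so in all smaller dimensions, as one sees by
repeating a row and column. We use multi-index notation on
$\N^m=\{0,1,\dots\}^m$, with the coordinatewise order $\le$ and the
coordinatewise product $\circ$. The image of $\bA$ under the monomial
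$x^\alpha$ is denoted by $\bA^{\circ\alpha}$.

By the Schur product theorem, power series with non-negative coefficients
preserve positivity in every dimension. The converse is due to Schoenberg
\cite{Schoenberg} and Rudin \cite{Rudin} for $m=1$, and to FitzGerald,
Micchelli and Pinkus \cite{FMP} on $\R^m$; see also \cite{BGKP2}. In a
fixed dimension there are many more preservers. For example, FitzGerald and
Horn \cite{FH} proved that $x^\gamma$ preserves positivity on
$\bp_n((0,\infty))$ for every real $\gamma\ge\max(n-2,0)$.

\subsection{The Horn--Loewner condition and its refinements}

Horn \cite{Horn}, following Loewner, proved that a smooth preserver on
$\bp_n((0,\infty))$ satisfies $f,f',\dots,f^{(n-1)}\ge0$. Variants appear
in \cite{BGKP1,BGKP2,KT}. For smooth functions they are subsumed by the
following result, in which $f(a)$ counts as the derivative of order zero.

\begin{theorem}[{Khare \cite[Theorem~A]{Khare}}]\label{TKhare}
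Let $a\ge0$, let $f$ be smooth on $[a,a+\epsilon)$, and let
$\bu\in(0,1)^n$ have distinct coordinates. If
$f[a\mathbf 1+t\bu\bu^T]\succeq0$ for all $t\in[0,\epsilon)$, then the
first $n$ nonzero derivatives of $f$ at $a$ (all of them, if there are
fewer) are positive.
\end{theorem}

The statement in \cite{Khare} carries two parameters $p\le q\le n$. It
follows from this one, because at most $q$ of the derivatives it mentions
are nonzero. Khare and Tao \cite{KT} showed that there is no further
constraint on the signs of the Maclaurin coefficients of a preserver on
$(0,\rho)$, $\rho<\infty$. More recently, the preservers on $(0,\rho)$ were
characterized.

\begin{theorem}[Bouthat--Guillot \cite{BG}]\label{TBG}
Let $0<\rho\le\infty$. A function $f\in C^{2n-2}((0,\rho))$ preserves
positivity on $\bp_n((0,\rho))$ if and only if, at every point,
$f,f',\dots,f^{(n-1)}\ge0$ and
$\big((x\frac{d}{dx})^{i+j}f\big)_{i,j=0}^{n-1}\succeq0$.
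\end{theorem}

They also prove a distributional version for arbitrary $f$, and show that
preservers are of class $C^{2n-4}$ when $n\ge2$. Xie \cite{Xie} has related
results for Green matrices.

Two questions remain. The first is what the single test in
Theorem~\ref{TKhare} says about a non-smooth function. The results of
\cite{BG,Xie} use far larger test sets, and \cite[Section~3]{Khare}
explains why the usual mollification does not help. The second is what
happens in several variables. There, to our knowledge, even the sharp form
of Horn's inequalities was not known.

\subsection{Statement of the main theorems}

For a non-smooth function, Taylor polynomials are replaced by the following
notion.

\begin{definition}
A \emph{weight} is a probability measure $\mu$ with compact support in
$(0,1]$. For a locally bounded Borel function $h$ on $(0,\epsilon)$, set
\[
M_\mu h(t):=\int h(tx)\,d\mu(x),\qquad 0<t<\epsilon .
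\]
Let $P(x)=\sum_{j=1}^kc_jx^{\alpha_j}$, with real exponents
$\alpha_1<\dots<\alpha_k$ and nonzero $c_j$. We call $P$ a \emph{$k$-term
mean expansion} of $h$, with weight $\mu$, if
$M_\mu(h-P)(t)=o(t^{\alpha_k})$ as $t\to0^+$. We regard $P=0$ as a $0$-term
mean expansion, with any weight.
\end{definition}

Ordinary asymptotic expansions, and in particular Taylor polynomials, are
the case $\mu=\delta_1$.

\begin{utheorem}[Master theorem without smoothness]\label{TA}
Let $a\ge0$, and let $\bu\in(0,1]^n$ have distinct coordinates. Let $f$ be
a locally bounded Borel function on $(a,a+\epsilon)$ such that
$f[a\mathbf 1+t\bu\bu^T]\succeq0$ for all $t\in(0,\epsilon)$. Put
$h(x):=f(a+x)$, and let $P$ be a $k$-term mean expansion of $h$ with weight
$\mu$.
\begin{enumerate}
\item If $k\le n$, then all coefficients of $P$ are positive.
\item If $k\le n-1$, then $M_\nu M_\mu(h-P)\ge0$ on all of $(0,\epsilon)$.
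Here $\nu$ is a weight on $[\min u_i^2,\max u_i^2]$ that depends only on
$\bu$ and the exponents of $P$.
\item If $k\le n-2$, then for each $\gamma\in\R$ there is a weight $\omega$
such that $t^{-\gamma}M_\omega(h-P)(t)$ has a limit in $[0,\infty]$ as
$t\to0^+$.
\end{enumerate}
None of the three ranges of $k$ can be enlarged.
\end{utheorem}

The three parts play different roles.
\begin{enumerate}
\item Part (1) contains Theorem~\ref{TKhare}.
\item Part (2) gives more even for smooth $f$. It holds on the whole
interval, and it detects flat terms. For instance, it shows that
$h(x)=1+x-e^{-1/x}$ fails the test when $n=3$, although both nonzero
derivatives of $h$ at $0$ are positive.
\item Part (3) shows that the expansion need not be assumed. Start from
$P=0$ and take $\gamma=0,1,2,\dots$ in turn; each finite positive limit
adds a term to $P$. So the Taylor coefficients of $f$ at $a$ exist in the
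mean and are non-negative, until $n-1$ positive ones have appeared or one
equals $+\infty$.
\end{enumerate}

We turn to $m$ variables. Now $\bu=(u_1,\dots,u_n)$ is a list of
\emph{nodes} $u_i\in(0,1]^m$, and
$\bu^{\circ\alpha}:=(u_1^\alpha,\dots,u_n^\alpha)^T\in\R^n$. For
$a\in[0,\infty)^m$ and $f:a+(0,\epsilon)^m\to\R$, the test matrices are
\[
F_\bu(t):=\big(f(a+t\circ u_i\circ u_j)\big)_{i,j=1}^n,
\qquad t\in(0,\epsilon)^m .
\]
Thus $F_\bu(t)=f[\bA]$, where each $A_l$ has the form used in
Theorem~\ref{TKhare}.

\begin{definition}
\hfill
\begin{enumerate}
\item The function $f$ has \emph{sign pattern} $(S_+,S_-)$ at $a$ if there
are real numbers $c_\alpha$ such that
$f(a+x)=\sum_{|\alpha|\le d}c_\alpha x^\alpha+O(|x|^{d+1})$ as $x\to0$ for
every $d$, and $S_\pm=\{\alpha\in\N^m:\pm c_\alpha>0\}$.
\item An \emph{$n$-nomial} is a function on $\N^m$ of the form
$\phi(\alpha)=\sum_{i=1}^n\lambda_iu_i^\alpha$, with $\lambda\in\R^n$ and
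$u_i\in(0,1]^m$.
\item For $\beta\notin S\subset\N^m$, the \emph{positive border rank}
$\rk(\beta;S)$ is the least $n$ with the following property: for every
finite $T\subset S$ and $\delta>0$, some $n$-nomial has $\phi(\beta)=1$ and
$|\phi|\le\delta$ on $T$.
\end{enumerate}
\end{definition}

\begin{utheorem}[Master theorem in several variables]\label{TB}
Fix $m,n\ge1$, $a\in[0,\infty)^m$, $\epsilon\in(0,\infty)$, and disjoint
sets $S_+,S_-\subset\N^m$.
\begin{enumerate}
\item Fix the nodes $\bu$. Some $f$ with sign pattern $(S_+,S_-)$ at $a$
satisfies $F_\bu(t)\succeq0$ for all $t\in(0,\epsilon)^m$ if and only if,
for all $\beta\in S_-$ and $w\in(0,\infty)^m$,
\begin{equation}\label{Espan}
\bu^{\circ\beta}\in\operatorname{span}\{\bu^{\circ\alpha}:\alpha\in S_+,\
\langle w,\alpha\rangle\le\langle w,\beta\rangle\}.
\end{equation}
\item The following are equivalent.
\begin{enumerate}
\item Some $f$ with sign pattern $(S_+,S_-)$ at $a$ satisfies
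$F_\bu(t)\succeq0$ for all nodes $\bu$ and all $t\in(0,\epsilon)^m$.
\item $\rk(\beta;S_+)>n$ for every $\beta\in S_-$.
\item Some entire function with sign pattern $(S_+,S_-)$ at $0$ preserves
positivity on $\bp_n([0,\epsilon]^m)$.
\end{enumerate}
\end{enumerate}
\end{utheorem}

For $m=1$ and distinct nodes, any $n$ of the vectors $\bu^{\circ\alpha}$
are linearly independent. So \eqref{Espan} says that $n$ positive
coefficients precede each negative one, and we recover
Theorem~\ref{TKhare}. The same independence holds for
$u_i=(q_1^i,\dots,q_m^i)$, where the $1/q_l$ are distinct primes, since the
numbers $q^\alpha$ are then distinct. This gives a direct analogue.

\begin{cor}
Suppose $f$ has a sign pattern at $a$, and $F_\bu(t)\succeq0$ for these
nodes and all $t$. Order the monomials by any positive weighted degree,
breaking ties arbitrarily. Then among the first $n$ nonzero coefficients
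of $f$, each one that is not tied with a later nonzero coefficient is
positive.
\end{cor}

Other nodes force further coefficients to be positive. When no coefficient
vanishes, the complete answer is the \emph{hyperbolic cross}
\[
\Gamma_n:=\{\alpha\in\N^m:(\alpha_1+1)\cdots(\alpha_m+1)\le n\}.
\]

\begin{utheorem}[Sharp Horn--Loewner theorem in several variables]\label{TC}
\hfill
\begin{enumerate}
\item Let $n\ge3$, let $\Omega\subset(0,\infty)^m$ be an open box, and let
$f:\Omega\to\R$ be any function preserving positivity on $\bp_n(\Omega)$.
Then $f\in C^{2n-4}(\Omega)$, and $\partial^\alpha f\ge0$ on $\Omega$ for
every $\alpha\in\Gamma_n$.
\item For $n\ge1$, $\beta\in\N^m$ and $N:=\prod_l(\beta_l+1)$, the
polynomial
\[
g_\beta(x):=\prod_{l=1}^m\big(1+x_l+\dots+x_l^{\beta_l}\big)^2
-\frac{N^2}{n}\,x^\beta
\]
preserves positivity on $\bp_n(\R^m)$. If $\beta\notin\Gamma_n$, then
$\partial^\beta g_\beta(0)<0$.
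\item Every sign pattern with $\Gamma_n\subset S_+$ satisfies the
conditions of Theorem~\ref{TB}(2). If $S_+\cup S_-=\N^m$, this inclusion is
also necessary.
\end{enumerate}
\end{utheorem}

Replacing $g_\beta(x)$ by $g_\beta(\delta x)$ makes its $\beta$th
derivative negative on any given bounded box. So no index can be added to
$\Gamma_n$ in part (1). For example, $\partial_1\cdots\partial_mf\ge0$ is
first forced in dimension $2^m$, whereas $\partial_1^mf\ge0$ is forced in
dimension $m+1$.

One would like to complete these inequalities to a characterization, as
Theorem~\ref{TBG} does for $m=1$. This is impossible.

\begin{utheorem}\label{TD}
Let $m\ge2$, $n\ge3$ and $d\ge0$, and let $\Omega\subset(0,\infty)^m$ be an
open box. There is a real analytic function $f$ on $(0,\infty)^m$ that does
not preserve positivity on $\bp_n(\Omega)$, but that agrees to order $d$ at
each point with some real analytic preserver on $\bp_n((0,\infty)^m)$.

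Hence no condition on the derivatives of order at most $d$ at individual
points characterizes the smooth preservers on $\bp_n(\Omega)$.
\end{utheorem}

\section{Theorem~\ref{TA}: from one test vector to splines, to Taylor
remainders}

We work in the variable $s=\log x$ and write $\partial=d/ds$. The following
lemma is the classical positivity of exponential B-splines
\cite{Schumaker}. We include its proof.

\begin{lemma}\label{Lspline}
Let $k\ge1$, let $\alpha_1,\dots,\alpha_k$ be distinct reals, and put
$L:=\prod_j(\partial-\alpha_j)$. Given $y_0<\dots<y_k$, there are reals
$\lambda_0,\dots,\lambda_k$ and a bounded probability density $B$ on
$[y_0,y_k]$ such that, for all smooth $\psi$,
\[
\sum_i\lambda_i\psi(y_i)=\int B(y)\,L\psi(y)\,dy .
\]
\end{lemma}

\begin{proof}
Rolle's theorem, applied to $e^{-\alpha_jy}\psi$, shows that
$(\partial-\alpha_j)\psi$ vanishes between any two zeros of $\psi$. So
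$L\psi$ has a zero in $[y_0,y_k]$ whenever $\psi$ has $k+1$ zeros there.
Likewise, a nonzero element of $\ker L$ has at most $k-1$ zeros, so
$\ker L$ interpolates arbitrary data at any $k$ points.

Choose $\lambda\ne0$ such that $\psi\mapsto\sum\lambda_i\psi(y_i)$ vanishes
on $\ker L$. Variation of constants gives the stated identity, with $B$
bounded, piecewise continuous and not zero almost everywhere.

Suppose $B$ takes both signs on sets of positive measure. Then
$\int B\chi=0$ for some smooth $\chi>0$. Fix $i_0$ with
$\lambda_{i_0}\ne0$, and solve $L\psi=\chi$ with $\psi(y_i)=0$ for
$i\ne i_0$. The identity gives $\psi(y_{i_0})=0$ as well. Hence $\chi$ has
a zero, a contradiction. So $B$ has one sign, and we rescale $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
The operators $M_\mu$ commute and are closed under composition. They
preserve non-negativity, the estimates $o(t^\gamma)$, and the hypothesis
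$h[t\bu\bu^T]\succeq0$. They multiply $x^\gamma$ by the positive number
$\hat\mu(\gamma):=\int x^\gamma d\mu$. In the variable
$s\in(-\infty,\log\epsilon)$ they take the form
$(B\star R)(s):=\int R(s+y)\,dB(y)$.

Let $\mu'$ be any weight with which $P$ is a mean expansion, and put
$R(s):=M_{\mu'}(h-P)(e^s)$. Let $L_0:=\prod_{j\le k}(\partial-\alpha_j)$.
Let $L_1$ be either the identity or $\partial-\gamma$ with
$\gamma\notin\{\alpha_j\}$, and suppose that $L:=L_0L_1$ has order between
$1$ and $n-1$. Apply Lemma~\ref{Lspline} to $L$, with the points $y_i$
chosen among the numbers $\log u_i$. Let $\eta$ be a smooth probability
density with compact support in $(-\infty,0]$. We claim that
\begin{equation}\label{Ekey}
L_1^2G\ge0\ \text{ on }(-\infty,\log\epsilon),\qquad\text{where }
G:=B\star B\star\eta\star R .
\end{equation}

Indeed, two applications of the lemma give
\[
L^2G(s)=\sum_{i,j}\lambda_i\lambda_j(\eta\star R)(s+y_i+y_j).
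\]
The terms coming from $P$ vanish, because $\lambda$ annihilates each
$e^{\alpha_jy}$. The terms coming from $h$ have non-negative sum, by
hypothesis. Thus $L_0^2L_1^2G\ge0$, which is \eqref{Ekey} if $k=0$.

If $k\ge1$, then $G$ and all its derivatives are $o(e^{\alpha_ks})$ as
$s\to-\infty$, since derivatives can be placed on $\eta$. If a function
$\psi=o(e^{\alpha_ks})$ satisfies $(\partial-\alpha_j)\psi\ge0$, then
$e^{-\alpha_js}\psi$ is non-decreasing and tends to $0$ at $-\infty$, so
$\psi\ge0$. Removing the $2k$ factors of $L_0^2$ one at a time proves
\eqref{Ekey}.

\emph{Part (2).} For $k=0$, take $\nu=\delta_{u_1^2}$ and use a diagonal
entry of the test matrix. For $k\ge1$, use \eqref{Ekey} with $L_1$ the
identity and $\mu'=\mu$, and let $\eta$ tend to the point mass at $0$.
Since $B\star B\star R$ is continuous, it is non-negative. This is the
assertion, with $\nu$ the image of the convolution $B*B$ under $\exp$.

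\emph{Part (3).} If $k\ge1$ and $\gamma\le\alpha_k$, the limit is $0$ with
$\omega=\mu$. Otherwise use \eqref{Ekey} with $L_1=\partial-\gamma$ and
$M_{\mu'}=M_\nu M_\mu$. Then $e^{-\gamma s}G(s)$ is convex, and it is
non-negative by part (2). So it has a limit in $[0,\infty]$ as
$s\to-\infty$. Finally, $G(s)=M_\omega(h-P)(e^s)$ for a weight $\omega$.

\emph{Part (1).} For $j\le k$, the sum $P_{j-1}$ of the first $j-1$ terms
of $P$ is a mean expansion with at most $n-1$ terms. Part (2), applied to
it, gives
\[
0\le M_\nu M_\mu(h-P_{j-1})(t)
=c_j\,\hat\nu(\alpha_j)\hat\mu(\alpha_j)\,t^{\alpha_j}+o(t^{\alpha_j}).
\]
Hence $c_j>0$. The ranges of $k$ are shown to be sharp in the next example.
\end{proof}

\begin{example}
Let $h(x)=\sum_{j=0}^{n-2}x^j+x^{n-1}\sigma(x)$, where $\sigma\ge1/2$ near
$0$ and $\sigma(tx)-\sigma(t)\to0$ as $t\to0^+$ for each $x$. Take the
basis dual to $\bu^{\circ0},\dots,\bu^{\circ(n-1)}$, and scale its $j$th
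vector by $t^{-j/2}$. In this basis the quadratic form $h[t\bu\bu^T]$
becomes $\operatorname{diag}(1,\dots,1,\sigma(t))+o(1)$. So $h$ passes the
test for small $\epsilon$.

The choice $\sigma(x)=1-x$ violates (1) for $k=n+1$ and (2) for $k=n$. The
choice $\sigma(x)=2+\sin\log\log(1/x)$ violates (3) for $k=\gamma=n-1$,
since then
$t^{-\gamma}M_\omega(h-P)(t)=\hat\omega(\gamma)\sigma(t)+o(1)$ for every
weight $\omega$.
\end{example}

\begin{remark}
The averaging cannot be dropped. Let $u_i=q^i$ with $0<q<1$, and let
$h(x)=2+\sin(2\pi\log_qx)$. Every test matrix is a positive multiple of
$\mathbf 1$, and $P=2$ is a mean expansion. But $h-P$ changes sign
infinitely often, and $h$ has no limit at $0$.
\end{remark}

\section{Theorem~\ref{TB}: from sign patterns to border rank, to matrices
of every rank}

For $\phi(\alpha)=\sum_i\lambda_iu_i^\alpha$ and every $d$, the expansion
of $f$ gives
\begin{equation}\label{Eform}
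\lambda^TF_\bu(t)\lambda=\sum_{|\alpha|\le d}c_\alpha t^\alpha\phi(\alpha)^2
+O\big(|\lambda|^2|t|^{d+1}\big)\qquad(t\to0),
\end{equation}
uniformly in $\lambda$ and $\bu$. This yields the necessary conditions. For
the sufficient conditions we may translate and dilate so that $a=0$ and
$\epsilon=1$, and then use the next lemma.

\begin{lemma}\label{Lsum}
Let $\mathcal X\subset\bp_n([0,1]^m)$. Suppose that for each $\beta\in S_-$
there are a finite set $T\subset S_+$ and a constant $C$ with
$\bA^{\circ\beta}\preceq C\sum_{\alpha\in T}\bA^{\circ\alpha}$ for all
$\bA\in\mathcal X$. Then some entire function $h$ with sign pattern
$(S_+,S_-)$ at $0$ satisfies $h[\bA]\succeq0$ on $\mathcal X$.
\end{lemma}

\begin{proof}
Let $E(x):=\sum_{\alpha\in S_+}x^\alpha/\alpha!$. There are constants
$C_\beta\ge1$ with $\bA^{\circ\beta}\preceq C_\beta E[\bA]$ on
$\mathcal X$. Since $\sum_{\beta\in\N^m}2^{-|\beta|-m}=1$, we can take
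\[
h(x):=E(x)-\sum_{\beta\in S_-}\frac{2^{-|\beta|-m}}{\beta!\,C_\beta}\,
x^\beta .\qedhere
\]
\end{proof}

\subsection{Fixed nodes}

The necessity below uses the familiar device of a vector orthogonal to the
lower monomials; compare \cite{FMP,KT}.

\begin{proof}[Proof of Theorem~\ref{TB}(1)]
Suppose \eqref{Espan} fails for some $\beta$ and $w$. Choose $\lambda$
orthogonal to the span but not to $\bu^{\circ\beta}$. In \eqref{Eform}, put
$t_l=\tau^{w_l}$ and take $d$ large. Every term with
$\langle w,\alpha\rangle\le\langle w,\beta\rangle$ is non-positive, so
\[
\lambda^TF_\bu(t)\lambda\le c_\beta\,\phi(\beta)^2\,
\tau^{\langle w,\beta\rangle}+o\big(\tau^{\langle w,\beta\rangle}\big).
\]
This is negative for small $\tau$.

Conversely, assume \eqref{Espan}. The vectors $t^\alpha\bu^{\circ\alpha}$,
$\alpha\in S_+$, generate a submodule of the Noetherian module
$\R[t_1,\dots,t_m]^n$. So it is generated by those indexed by a finite set
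$T\subset S_+$. Comparing coefficients of $t^\alpha$ shows that each
$\bu^{\circ\alpha}$, $\alpha\in S_+$, lies in the span of the
$\bu^{\circ\gamma}$ with $\gamma\in T$ and $\gamma\le\alpha$. Hence
\eqref{Espan} holds with $T$ in place of $S_+$.

Given $\beta\in S_-$ and $t\in(0,1)^m$, take $w_l=-\log t_l$. Then
$\bu^{\circ\beta}$ is a linear combination of the $\bu^{\circ\gamma}$ with
$\gamma\in T$ and $t^\gamma\ge t^\beta$. As $T$ has finitely many subsets,
the coefficients can be chosen bounded independently of $t$. By
Cauchy--Schwarz,
\[
t^\beta\,\bu^{\circ\beta}(\bu^{\circ\beta})^T\preceq
C\sum_{\gamma\in T}t^\gamma\,\bu^{\circ\gamma}(\bu^{\circ\gamma})^T
\qquad\text{for all }t\in(0,1)^m .
\]
Now apply Lemma~\ref{Lsum}.
\end{proof}

\subsection{All nodes, and matrices of arbitrary rank}

The $n$-nomials in the definition of $\rk$ may have very large
coefficients. We must control them in order to use \eqref{Eform}.

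\begin{lemma}\label{Lgrowth}
If $\rk(\beta;S)\le n$, there are $K\in\N$ and, for all small $\tau>0$,
$n$-nomials $\phi_\tau$ with coefficient vectors of norm at most
$\tau^{-K}$, such that
\[
\phi_\tau(\beta)=1,\qquad
\phi_\tau(\alpha)=O(\tau^{|\beta|+1})\ \text{ for each }\alpha\in S .
\]
\end{lemma}

\begin{proof}
Regard the $mn$ coordinates of the nodes as indeterminates. Since
$\R[\bu]^n$ is Noetherian, there is a finite $T\subset S$ such that
$\bu^{\circ\alpha}=\sum_{\gamma\in T}p_{\alpha\gamma}(\bu)\,
\bu^{\circ\gamma}$ for every $\alpha\in S$, with polynomials
$p_{\alpha\gamma}$. These polynomials are bounded on the unit cube. So
$|\phi(\alpha)|\le C_\alpha\sum_{\gamma\in T}|\phi(\gamma)|$ for all
$n$-nomials $\phi$.

For $0<\tau<1$, the set of pairs $(\lambda,\bu)$ with $\phi(\beta)=1$ and
$|\phi|\le\tau^{|\beta|+1}$ on $T$ is non-empty. By the Tarski--Seidenberg
theorem, the infimum of $|\lambda|$ over this set is a semialgebraic
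function of $\tau$. A semialgebraic function on $(0,1)$ is less than
$\tau^{-K}$ for some $K$ and all small $\tau$ \cite[Section~2.6]{BCR}. The
lemma follows.
\end{proof}

To pass to higher rank, write $\bA\in\bp_n(\R^m)$ in Gram form,
$(A_l)_{ij}=\langle v_{il},v_{jl}\rangle$ with $v_{il}\in\R^n$. For
$\xi=(\xi_1,\dots,\xi_m)\in(\R^n)^m$ put
$\xi^{\otimes\alpha}:=\xi_1^{\otimes\alpha_1}\otimes\dots\otimes
\xi_m^{\otimes\alpha_m}$, and let $v_i:=(v_{i1},\dots,v_{im})$. Then
\begin{equation}\label{Egram}
\langle v_i^{\otimes\alpha},v_j^{\otimes\alpha}\rangle
=(\bA^{\circ\alpha})_{ij}.
\end{equation}

\begin{lemma}\label{Lrank}
Let $T$ be finite, and suppose $|\phi(\beta)|\le C\max_T|\phi|$ for all
$n$-nomials. Then there is $C'$ such that
$\bA^{\circ\beta}\preceq C'\sum_{\alpha\in T}\bA^{\circ\alpha}$ for all
$\bA\in\bp_n([0,1]^m)$.
\end{lemma}

\begin{proof}
By continuity, the hypothesis also holds for nodes in $[0,1]^m$. Fix $\bA$
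and $\lambda$, and put $\Lambda_\alpha:=\sum_i\lambda_i
v_i^{\otimes\alpha}$. By \eqref{Egram},
$|\Lambda_\alpha|^2=\lambda^T\bA^{\circ\alpha}\lambda$.

Let $z_l$ be the sum of the unit vectors $v_{il}/|v_{il}|$ over those $i$
with $v_{il}\ne0$. Then $|z_l|\le n$. Since $A_l$ has non-negative entries,
$\langle z_l,v_{il}\rangle\ge|v_{il}|$ for all $i$. So if $|\eta_l|\le1$
and $\xi_l:=(z_l+\eta_l)/(n+1)$, then
\[
|\xi_l|\le1,\qquad 0\le\langle\xi_l,v_{il}\rangle\le1 .
\]
Therefore $\phi(\alpha):=\langle\Lambda_\alpha,\xi^{\otimes\alpha}\rangle$
is an $n$-nomial with nodes in $[0,1]^m$, and
$|\phi(\alpha)|\le|\Lambda_\alpha|$. The hypothesis gives
\[
\big|\langle\Lambda_\beta,(z+\eta)^{\otimes\beta}\rangle\big|
\le C(n+1)^{|\beta|}\max_{\alpha\in T}|\Lambda_\alpha|
\qquad\text{whenever all }|\eta_l|\le1 .
\]

The left side is the absolute value of a polynomial in $\eta$ of degree at
most $|\beta|$. Its component of degree $|\beta|$ is
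$\langle\Lambda_\beta,\eta^{\otimes\beta}\rangle$, whatever $z$ is. This
component determines $\Lambda_\beta$ linearly, because $\Lambda_\beta$ lies
in the span of the tensors $\eta^{\otimes\beta}$. By the equivalence of
norms on polynomials of degree at most $|\beta|$, we get
$|\Lambda_\beta|\le C''\max_T|\Lambda_\alpha|$, with $C''$ independent of
$\bA$ and $\lambda$. Squaring proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}(2)]
(a)$\implies$(b). Suppose $\rk(\beta;S_+)\le n$ for some $\beta\in S_-$.
Use the $n$-nomials of Lemma~\ref{Lgrowth} in \eqref{Eform}, with
$t=(\tau,\dots,\tau)$ and $d=2K+|\beta|$. The positive terms and the error
are $O(\tau^{|\beta|+1})$. Hence
\[
\lambda^TF_\bu(t)\lambda\le c_\beta\tau^{|\beta|}+O(\tau^{|\beta|+1})<0
\]
for small $\tau$, contradicting (a).

(b)$\implies$(c). Let $\beta\in S_-$. There are a finite $T\subset S_+$ and
$\delta>0$ such that no $n$-nomial has $\phi(\beta)=1$ and
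$|\phi|\le\delta$ on $T$. By homogeneity,
$|\phi(\beta)|\le\delta^{-1}\max_T|\phi|$ for all $n$-nomials. Apply
Lemmas~\ref{Lrank} and~\ref{Lsum}.

(c)$\implies$(a). If $h$ is as in (c), take $f(x)=h(x-a)$.
\end{proof}

\section{Theorem~\ref{TC}: the hyperbolic cross}

We begin with the test that produces $\Gamma_n$. Given $\beta\in\Gamma_n$,
choose sets $X_l\subset(0,1]$ with $\beta_l+1$ elements. Let the nodes run
through the grid $X_1\times\dots\times X_m$, and give any remaining nodes
coefficient zero. Let $\lambda$ be the tensor product of the coefficient
vectors of the divided differences on the sets $X_l$. Then $\phi(\beta)=1$,
and $\phi(\alpha)=0$ unless $\alpha\ge\beta$. By \eqref{Eform},
\begin{equation}\label{Egrid}
\lambda^TF_\bu(\tau,\dots,\tau)\lambda
=c_\beta\tau^{|\beta|}+O(\tau^{|\beta|+1}).
\end{equation}
So this test forces $c_\beta\ge0$. The $n$-nomials
$\tau^{|\alpha|-|\beta|}\phi(\alpha)$ also show that
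$\rk(\beta;S)\le\prod_l(\beta_l+1)$ for every $S$.

For $m=1$, the regularity in part (1) is due to Bouthat and Guillot
\cite{BG}. As in \cite{Horn}, it comes from non-negative finite
differences, in the manner of Boas and Widder \cite{BW}.

\begin{proof}[Proof of Theorem~\ref{TC}(1)]
For $x\le y$ in $\Omega$, the matrices
$\left(\begin{smallmatrix}y_l&x_l\\x_l&y_l\end{smallmatrix}\right)$ give
$|f(x)|\le f(y)$. So $f$ is locally bounded.

Let $g(s):=f(e^{s_1},\dots,e^{s_m})$. For $k\le n$, tuples of rank-one
matrices give $\big(g(s+(i+j)v)\big)_{i,j=0}^{k-1}\succeq0$ whenever the
arguments lie in the domain. Testing against the vector with entries
$(-1)^i\binom{k-1}{i}$ shows that the forward difference
$\Delta_v^{2k-2}g(s)$ is non-negative. For $k=2$, this says that $g$ is
midpoint convex. Being locally bounded, $g$ is continuous.

Let $g_\eta$ be mollifications of $g$ with non-negative kernels, defined on
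slightly smaller boxes. The case $k=n$ gives $\partial_v^{2n-2}g_\eta\ge0$
for every direction $v$. Put $r:=2n-3$. Then $\partial_v^rg_\eta$ is
non-decreasing in the direction $v$. By the mean value theorem for finite
differences, it lies between the backward and forward difference quotients
of order $r$ with any fixed small step. So it is bounded on compact sets,
uniformly in $\eta$ and in the unit vector $v$.

By polarization, the same holds for all partial derivatives of order $r$.
By Taylor's formula and the bound on $g_\eta$, it holds for those of lower
order too. The Arzel\`a--Ascoli theorem now shows that $g\in C^{2n-4}$, and
that $g_\eta\to g$ locally in $C^{2n-4}$.

The smooth function $f_\eta(x):=g_\eta(\log x_1,\dots,\log x_m)$ is an
average of dilates $x\mapsto f(y\circ x)$. So it preserves positivity on
the smaller box. By \eqref{Egrid}, applied at each point,
$\partial^\beta f_\eta\ge0$ for $\beta\in\Gamma_n$. Since
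$|\beta|\le n-1\le2n-4$, we may pass to the limit.
\end{proof}

The next proof compares a trace with a rank. This idea also underlies the
lower bounds for Schur products of Vyb\'iral \cite{Vybiral} and Khare
\cite{KhareSchur}. Here it is applied to a block matrix.

\begin{proof}[Proof of Theorem~\ref{TC}(2)]
Let $p(x):=\sum_{\gamma\le\beta}x^\gamma$, so that
$g_\beta=p^2-(N^2/n)x^\beta$. Fix $\bA\in\bp_n(\R^m)$ and $\lambda\in\R^n$.
In the notation of \eqref{Egram}, set
\[
\Phi_i:=\bigoplus_{\gamma\le\beta}v_i^{\otimes\gamma},\qquad
\Psi_i:=\bigoplus_{\gamma\le\beta}v_i^{\otimes(\beta-\gamma)},\qquad
H:=\sum_{i=1}^n\lambda_i\Phi_i\Psi_i^T .
\]
Both families of vectors have Gram matrix $p[\bA]$. So the Frobenius norm
of $H$ satisfies $\|H\|_2^2=\lambda^T(p^2)[\bA]\lambda$. Also, $H$ has rank
at most $n$, so its trace norm satisfies $\|H\|_1\le\sqrt n\,\|H\|_2$.

Each of the $N$ diagonal blocks
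$H_\gamma=\sum_i\lambda_iv_i^{\otimes\gamma}
(v_i^{\otimes(\beta-\gamma)})^T$ has Frobenius norm
$b:=(\lambda^T\bA^{\circ\beta}\lambda)^{1/2}$. The block diagonal matrix
$X:=\bigoplus_\gamma H_\gamma$ therefore has operator norm at most $b$, and
\[
Nb^2=\operatorname{tr}(X^TH)\le b\,\|H\|_1\le b\sqrt n\,\|H\|_2 .
\]
Hence $N^2b^2\le n\|H\|_2^2$, that is, $\lambda^Tg_\beta[\bA]\lambda\ge0$.
The coefficient of $x^\beta$ in $g_\beta$ is $N-N^2/n$, which is negative
when $N>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}(3)]
The necessity follows from \eqref{Egrid}. For the sufficiency, it is enough
to prove that $\rk(\beta;\Gamma_n)>n$ for every $\beta\notin\Gamma_n$.

Suppose not, and take $\phi_\tau$ from Lemma~\ref{Lgrowth} with
$S=\Gamma_n$. The $n$-nomials
$\psi_\tau(\alpha):=\tau^{|\alpha|-|\beta|}\phi_\tau(\alpha)$ equal $1$ at
$\beta$. They tend to $0$ on $\Gamma_n$, and also wherever
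$|\alpha|>K+|\beta|$. Divide $\psi_\tau$ by the maximum of
$|\psi_\tau(\alpha)|$ over $|\alpha|\le K+|\beta|$, which is at least $1$,
and pass to a subsequence. We obtain a pointwise limit $\psi$ of
$n$-nomials that is nonzero, has finite support, and vanishes on
$\Gamma_n$.

Let $\gamma$ be the lexicographically largest point of its support, and
consider the catalecticant matrix
\[
\big(\psi(\kappa+\gamma-\kappa')\big)_{\kappa,\kappa'\le\gamma}.
\]
It is triangular in the lexicographic order, with diagonal entries
$\psi(\gamma)\ne0$. So its rank is $\prod_l(\gamma_l+1)$. But it is a limit
of matrices $\big(\sum_{i=1}^n\lambda_iu_i^\kappa
u_i^{\gamma-\kappa'}\big)_{\kappa,\kappa'}$, which have rank at most $n$.
Thus $\gamma\in\Gamma_n$, a contradiction.
\end{proof}

\section{Limits of the pointwise theory: further remarks, and the proof of
Theorem~\ref{TD}}

For finite $S$, the condition $\rk(\beta;S)\le n$ is a first-order sentence
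over the reals, so it is decidable. One might hope to replace it by a
simple counting rule, as in Theorem~\ref{TKhare}. For $n=2$ there is an
explicit rule, and it shows that no efficiently checkable one exists unless
$\mathrm P=\mathrm{NP}$.

\begin{prop}
Let $S\subset\N^m$ be finite, let $\beta\notin S$, and put
$S_w:=\{\alpha\in S:\langle w,\alpha\rangle\le\langle w,\beta\rangle\}$.
Then $\rk(\beta;S)\le2$ if and only if $\beta$ lies outside the affine hull
of $S_w$ for some $w\in(0,\infty)^m$. Deciding this, with $m$ part of the
input, is NP-hard.
\end{prop}

\begin{proof}
Suppose an affine function $\ell$ vanishes on $S_w$ but not at $\beta$. For
small $\tau$, the functions
$\tau^{\langle w,\alpha-\beta\rangle}(1-e^{\ell(\alpha)})/
(1-e^{\ell(\beta)})$ are $2$-nomials. They equal $1$ at $\beta$ and tend to
$0$ on $S$.

Conversely, suppose $\beta$ is in the affine hull of every $S_w$. As there
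are finitely many such sets, there is $C\ge1$ with
$|\ell(\beta)|\le C\max_{S_w}|\ell|$ for all $w$ and all affine $\ell$. We
show that $|\phi(\beta)|\le2C\max_S|\phi|$ for every $2$-nomial. By
continuity, symmetry and scaling, we may assume
$\phi(\alpha)=u^\alpha(1\pm e^{\ell(\alpha)})$, with $u\in(0,1)^m$, $\ell$
affine and $\ell(\beta)\le0$. For $w=-\log u$ we have
$u^\alpha\ge u^\beta$ on $S_w$. With the plus sign,
$\phi(\beta)\le2\phi(\alpha)$ for any $\alpha\in S_w$. With the minus sign,
let $\alpha$ maximize $|\ell|$ on $S_w$. Since
$|1-e^y|\ge\frac12\min(1,|y|)$ for all real $y$,
\[
|\phi(\beta)|\le u^\beta\min(1,|\ell(\beta)|)
\le Cu^\alpha\min(1,|\ell(\alpha)|)\le2C|\phi(\alpha)| .
\]

For hardness we use two-colourability of $3$-uniform hypergraphs, which is
NP-complete \cite{Lovasz}. Given such a hypergraph on $\{1,\dots,k\}$, let
$X\subset\mathbb Z^k$ consist of the vectors $\pm e_i$, and the vectors
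$\pm(e_i+e_j+e_l)$ for each edge $\{i,j,l\}$. Put
\[
\beta:=(3,\dots,3)\in\N^{k+1},\qquad
S:=\{\beta+(x,-\textstyle\sum_ix_i):x\in X\}.
\]
Positive vectors $w$ induce all linear forms in $x$. So $\rk(\beta;S)\le2$
if and only if there are linear forms $w',\ell$ on $\R^k$ such that
$\ell(x)=1$ whenever $x\in X$ and $w'(x)\le0$.

Since $X=-X$, this forces $\ell=\pm1$ on $X$. Conversely, if $\ell=\pm1$ on
$X$, then $w'=-\ell$ works. Finally, $\ell=\pm1$ on $X$ says exactly that
$i\mapsto\ell(e_i)$ is a proper two-colouring.
\end{proof}

\begin{remark}
Neither restriction in Theorem~\ref{TD} can be removed. For $m=1$ this is
Theorem~\ref{TBG}. For $n=2$, Vasudeva's criterion \cite{Vasudeva} extends
at once: $f$ is a preserver if and only if it is non-negative and
non-decreasing in each variable, and $f(\sqrt{x\circ y})^2\le f(x)f(y)$.
For smooth $f$ and $g(s)=f(e^{s_1},\dots,e^{s_m})$, this amounts to the
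pointwise conditions $\nabla g\ge0$ and
$\left(\begin{smallmatrix}g&\nabla g^T\\
\nabla g&\nabla^2g\end{smallmatrix}\right)\succeq0$.
\end{remark}

\begin{remark}
We do not characterize the preservers in several variables, and by
Theorem~\ref{TD} no finite-order pointwise criterion can do so. We also do
not know whether rank-one tests, together with the inequalities of
Theorem~\ref{TC}(1), suffice for a given function, as they do for $m=1$
\cite{BG}. Theorem~\ref{TB}(2) gives such a reduction only for sign
patterns.
\end{remark}

We finish with Theorem~\ref{TD}. The reason for it is that a test with
three nodes can annihilate the powers $x^\alpha$ along a transcendental
curve of exponents, while derivatives at a point depend polynomially on
$\alpha$.

\begin{proof}[Proof of Theorem~\ref{TD}]
We may take $m=2$, since further variables can be ignored. For $0<q<1$, let
$u_1=(q,1)$, $u_2=(1,q)$, $u_3=(1,1)$ and $\lambda=(1,1,-q^n)$. Fix
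$t\in\Omega$, and take $q$ so close to $1$ that all the points
$t\circ u_i\circ u_j$ lie in $\Omega$. The function
\[
\phi(\alpha):=\sum_i\lambda_iu_i^\alpha=q^{\alpha_1}+q^{\alpha_2}-q^n
\]
is strictly convex on $\R^2$. Its zero set $Z\subset(n,\infty)^2$ is the
graph of the analytic function
$\zeta(\alpha_1)=n+\log_q(1-q^{\alpha_1-n})$ on $(n,\infty)$.

No nonzero polynomial $Q$ vanishes on an arc of $Z$. Indeed, $Q$ would then
vanish on all of $Z$. After dividing by a power of $\alpha_2-n$, we may
assume $Q(\cdot,n)\not\equiv0$. But $\zeta(\alpha_1)-n$ decays
exponentially, so $Q(\alpha_1,n)\to0$ as $\alpha_1\to\infty$, which is
impossible.

Take three distinct points $z_1,z_2,z_3\in Z$, and let $\beta$ be their
centroid. By strict convexity, they are not collinear and $\phi(\beta)<0$.
There is $c>0$ with $\max_j\langle w,z_j-\beta\rangle\ge c|w|$ for all
$w\in\R^2$. Choose disjoint arcs $Z_j\subset Z$ within distance $c$ of
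$z_j$. Then for every $w$ there is $j$ such that
\begin{equation}\label{Ehalf}
\langle w,\alpha-\beta\rangle\ge0\qquad\text{for all }\alpha\in Z_j .
\end{equation}
Since no nonzero polynomial vanishes on $Z_j$, there are finite sets
$T_j\subset Z_j$ and reals $b_\alpha$ such that
\begin{equation}\label{Equad}
Q(\beta)=\sum_{\alpha\in T_j}b_\alpha Q(\alpha)
\qquad\text{whenever }\deg Q\le d,\quad j=1,2,3 .
\end{equation}
Put $T:=T_1\cup T_2\cup T_3$ and $\delta:=1/\max_T|b_\alpha|$, and define
\[
f(x):=\sum_{\alpha\in T}x^\alpha-\delta x^\beta .
\]
As $\phi$ vanishes on $T$,
\[
\sum_{i,j}\lambda_i\lambda_jf(t\circ u_i\circ u_j)
=-\delta\,t^\beta\phi(\beta)^2<0 .
\]
So $f$ does not preserve positivity on $\bp_3(\Omega)$, and hence not on
$\bp_n(\Omega)$.

Now fix $p\in(0,\infty)^2$, and choose $j$ as in \eqref{Ehalf} for
$w=(\log p_1,\log p_2)$. Set
\[
f_p(x):=\sum_{\alpha\in T}x^\alpha
-\delta\sum_{\alpha\in T_j}b_\alpha\,p^{\beta-\alpha}x^\alpha .
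\]
We have $p^{\beta-\alpha}\le1$ on $T_j$, so all coefficients of $f_p$ are
non-negative. Its exponents lie in $(n,\infty)^2$. By the FitzGerald--Horn
and Schur product theorems, $f_p$ preserves positivity on
$\bp_n((0,\infty)^2)$.

Finally, $x^\kappa\partial^\kappa x^\alpha=Q_\kappa(\alpha)x^\alpha$ for a
polynomial $Q_\kappa$ of degree $|\kappa|$. So \eqref{Equad} gives
$\partial^\kappa f_p(p)=\partial^\kappa f(p)$ for all $|\kappa|\le d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKP1} A.~Belton, D.~Guillot, A.~Khare and M.~Putinar,
\emph{Matrix positivity preservers in fixed dimension.~I},
Adv. Math. \textbf{298} (2016), 325--368.

\bibitem{BGKP2} A.~Belton, D.~Guillot, A.~Khare and M.~Putinar,
\emph{Moment-sequence transforms},
J. Eur. Math. Soc. \textbf{24} (2022), 3109--3160.

\bibitem{BW} R.~P.~Boas and D.~V.~Widder,
\emph{Functions with positive differences},
Duke Math. J. \textbf{7} (1940), 496--503.

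\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy,
\emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BG} L.~Bouthat and D.~Guillot,
\emph{A finite-order characterization of entrywise positivity preservers},
arXiv:2608.15904 (2026).

\bibitem{FH} C.~H.~FitzGerald and R.~A.~Horn,
\emph{On fractional Hadamard powers of positive definite matrices},
J. Math. Anal. Appl. \textbf{61} (1977), 633--642.

\bibitem{FMP} C.~H.~FitzGerald, C.~A.~Micchelli and A.~Pinkus,
\emph{Functions that preserve families of positive semidefinite matrices},
Linear Algebra Appl. \textbf{221} (1995), 83--102.

\bibitem{Horn} R.~A.~Horn,
\emph{The theory of infinitely divisible matrices and kernels},
Trans. Amer. Math. Soc. \textbf{136} (1969), 269--286.

\bibitem{KhareSchur} A.~Khare,
\emph{Sharp nonzero lower bounds for the Schur product theorem},
Proc. Amer. Math. Soc. \textbf{149} (2021), 5049--5063.

\bibitem{Khare} A.~Khare,
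\emph{Smooth entrywise positivity preservers, a Horn--Loewner master
theorem, and symmetric function identities},
Trans. Amer. Math. Soc. \textbf{375} (2022), 2217--2236.

\bibitem{KT} A.~Khare and T.~Tao,
\emph{On the sign patterns of entrywise positivity preservers in fixed
dimension}, Amer. J. Math. \textbf{143} (2021), 1863--1929.

\bibitem{Lovasz} L.~Lov\'asz,
\emph{Coverings and colorings of hypergraphs},
Proc. Fourth Southeastern Conference on Combinatorics, Graph Theory, and
Computing (1973), 3--12.

\bibitem{Rudin} W.~Rudin,
\emph{Positive definite sequences and absolutely monotonic functions},
Duke Math. J. \textbf{26} (1959), 617--622.

\bibitem{Schoenberg} I.~J.~Schoenberg,
\emph{Positive definite functions on spheres},
Duke Math. J. \textbf{9} (1942), 96--108.

\bibitem{Schumaker} L.~L.~Schumaker,
\emph{Spline functions: basic theory}, 3rd ed., Cambridge University Press,
2007.

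\bibitem{Vasudeva} H.~L.~Vasudeva,
\emph{Positive definite matrices and absolutely monotonic functions},
Indian J. Pure Appl. Math. \textbf{10} (1979), 854--858.

\bibitem{Vybiral} J.~Vyb\'iral,
\emph{A variant of Schur's product theorem and its applications},
Adv. Math. \textbf{368} (2020), 107140.

\bibitem{Xie} W.~Xie,
\emph{Entrywise positivity preservers on Green matrices},
arXiv:2608.18491 (2026).

\end{thebibliography}

\end{document}
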